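\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,array}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand\op[1]{\|#1\|}
\newcommand\Bop[1]{\Big\|#1\Big\|}
\newcommand\psitwo[1]{\|#1\|_{\psi_2}}
\def\calE{{\mathcal E}}\def\calH{{\mathcal H}}
\def\EE{{\mathbb E}}\def\OO{{\mathbb O}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}
\def\bg{{\boldsymbol g}}\def\bu{{\boldsymbol u}}\def\w{{\boldsymbol w}}
\def\x{{\boldsymbol x}}\def\y{{\boldsymbol y}}
\def\A{{\boldsymbol A}}\def\B{{\boldsymbol B}}\def\D{{\boldsymbol D}}
\def\E{{\boldsymbol E}}\def\F{{\boldsymbol F}}\def\G{{\boldsymbol G}}
\def\bH{{\boldsymbol H}}\def\I{{\boldsymbol I}}\def\M{{\boldsymbol M}}
\def\N{{\boldsymbol N}}\def\bO{{\boldsymbol O}}\def\bP{{\boldsymbol P}}
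\def\Q{{\boldsymbol Q}}\def\R{{\boldsymbol R}}\def\bS{{\boldsymbol S}}
\def\U{{\boldsymbol U}}\def\V{{\boldsymbol V}}\def\W{{\boldsymbol W}}
\def\X{{\boldsymbol X}}\def\Y{{\boldsymbol Y}}\def\Z{{\boldsymbol Z}}
\def\bDelta{{\boldsymbol\Delta}}\def\bLa{{\boldsymbol\Lambda}}
\def\bPi{{\boldsymbol\Pi}}\def\bOm{{\boldsymbol\Omega}}
\def\tr{\mathsf{tr}}\def\snr{\mathsf{SNR}}
\def\hat{\widehat}\def\tilde{\widetilde}

\begin{document}
\title{Weighted AJIVE without Series Expansions:\\ Invariance and Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Weighted AJIVE estimates a subspace shared by several noisy matrices by averaging their empirical singular projectors. Li and Lyu (2025) bounded its error by a fluctuation term that averages over the views and a bias term governed by the angle between the joint and individual loadings. Their proof expands both spectral steps into infinite series and controls every order. We give a short proof that uses no expansion. Rotational invariance of the empirical projector yields the fluctuation term. The bias term follows by comparing each view with a copy that has the same noise and orthogonalized loadings. We recover their general theorem and its four consequences in full, for equal or general weights and for deterministic or sign-symmetric random loadings. The argument also removes their restriction on the condition numbers of the signals.
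\end{abstract}

\section{Introduction}

When the same $n$ units are measured in $K$ different ways, as in multi-omics studies, one wants to tell the variation common to all measurements from the variation peculiar to each. The Joint and Individual Variation Explained (JIVE) model of \citet{lock} writes the $k$-th view as
\begin{equation}\label{eq:model}
\A_k=\U\V_k^\top+\U_k\W_k^\top+\E_k\in\RR^{n\times d_k},\qquad k\in[K],
\end{equation}
with a joint subspace $\U$ of dimension $r$, individual subspaces $\U_k$, loadings $\V_k,\W_k$ and noise $\E_k$. Angle-based JIVE (AJIVE), due to \citet{feng}, computes the projector $\tilde\bP_k$ onto the leading left singular space of each view and returns the top $r$ eigenvectors of their average. Weighted AJIVE uses $\sum_k w_k\tilde\bP_k$ in place of the average.

\citet{lilyu} proved that the error of this estimator splits into two parts. One is a fluctuation, which decreases like $K^{-1/2}$ for comparable views. The other is a bias. View $k$ contributes to it in proportion to $\delta_k\varepsilon_k^2$, where $\varepsilon_k$ is the single-view error and $\delta_k$ is the cosine of the smallest angle between the spans of $\V_k$ and $\W_k$. A finite Taylor expansion with a norm bound on its remainder cannot give this result, since that bound neither averages over views nor vanishes with $\delta_k$. Li and Lyu therefore analyze all terms of the projector series of \citet{xia}.

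We work with $\tilde\bP_k$ itself. Its law is unchanged by rotations that fix the signal space, and together with a norm bound this determines the size of the fluctuation. For the bias, a reflection shows that it is exactly zero when $\V_k^\top\W_k=0$. We reduce to that case by one Gram--Schmidt step, keeping the noise fixed. The following example shows what kind of perturbation bound this requires.

\begin{example}
Let $\V_k$ and $\W_k$ be single columns of lengths $1$ and $L\ge1$, with $\delta_k\le1/2$. For every $L$, the smallest nonzero singular value of the signal lies in $[2^{-1/2},1]$. Orthogonalizing $\W_k$ against $\V_k$ moves the signal by $L\delta_k$, which can be arbitrarily large. Nevertheless, Lemma~\ref{lem:view} below shows that $\tilde\bP_k$ moves by only $O(\delta_k\varepsilon_k)$, uniformly in $L$.
\end{example}

\subsection{Main contributions}

Our subject is the main upper bound of \citet{lilyu}, their Theorem~5, together with the Theorems~1--4 that they derive from it. We keep their theorem numbers. Table~\ref{tab:comparison} compares the two arguments.

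\begin{table}[htbp]
\centering\small
\caption{The two proofs of Theorems 1--5. Here $\kappa_k\ge1$ is the condition number of the $k$-th signal. The other symbols are defined in Section~\ref{sec:setup}.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}l>{\raggedright\arraybackslash}p{5.7cm}>{\raggedright\arraybackslash}p{5.2cm}@{}}
\toprule
& \citet{lilyu} & This paper\\
\midrule
First spectral step & Infinite series & Weyl's inequality\\
Second spectral step & Infinite series & One $\sin\Theta$ identity\\
Fluctuation & Orlicz norms of words in Wishart matrices, at every order & Uniform distribution on a sphere\\
The factor $\delta_k$ & Block expansion of every term, fractional matrix powers & One Gram--Schmidt step and the same $\sin\Theta$ identity\\
Random loadings & A further concentration step & The bias is zero\\
\midrule
SNR condition & $\kappa_k\sqrt n\,\snr_k^{-1}+\sqrt{nd_k}\,\snr_k^{-2}\le c_0$ & $\sqrt n\,\snr_k^{-1}+\sqrt{nd_k}\,\snr_k^{-2}\le c_0$\\
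Failure rate per view & $O(e^{-(n\wedge d_k)})$ & $4e^{-n}$\\
\bottomrule
\end{tabular}
\end{table}

First, we prove the general bound from three properties of the truncated single-view errors: they are independent, small and rotationally invariant. No formula for these errors is needed.

Second, we obtain the dependence on the loading angle from a deterministic comparison of two signals under the same noise. In all, four short lemmas replace both series and the eleven lemmas behind the original upper bounds. Beyond textbook facts, we quote only the extreme singular values of a Gaussian matrix and the matrix Laplace transform bound.

Finally, the largest singular value of a signal never enters the proof, so the theorems hold without any condition-number assumption. The lower bound and the weight selection of Li and Lyu are separate results, which we do not revisit.

\subsection{Related Work}

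The closest work is \citet{lilyu}, which contains the only earlier proof of these bounds that we know. From it we take the statements, the truncation to good events, the two-term splitting \eqref{eq:split}, the use of sign flips, and the trace calculation for equal weights. Earlier, \citet{yangma} analyzed equal-weight AJIVE and proved minimax lower bounds, and \citet{zhengtang} gave first-order expansions for averaged projectors. Their upper bounds contain second-order terms that do not decrease with $K$. More recently, \citet{song} obtained bounds free of condition numbers for a different, bias-corrected estimator with $K=2$.

The symmetry ideas are well established. \citet{fan} used reflections to find the eigenvectors of an expected empirical projector in distributed PCA. \citet{paul} showed that, in a Gaussian spiked model, the part of a sample eigenvector outside the signal space has a uniformly distributed direction. Our Lemma~\ref{lem:sum} is the matrix form of an inequality of \citet{jin}, and Li and Lyu apply the same argument to each term of their series.

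On the perturbation side, Lemma~\ref{lem:sin} is the identity behind the theorem of \citet{dk}. The rate in Lemma~\ref{lem:view}(a) is that of \citet{caizhang}. We derive it from a bound on the part of the signal missed by the empirical subspace, a quantity studied by \citet{luo}. Lemma~\ref{lem:view}(b) is in the spirit of relative perturbation theory \citep{ei}, with the relative change applied to the signal alone. What we add is this comparison, its use for the bias, and the observation that invariance makes the term-by-term analysis unnecessary.

\subsection{Notation}

We write $\op{\cdot}$ for the operator norm, $\lambda_i(\cdot)$ for the $i$-th largest singular value and $\X^+$ for the pseudoinverse. The set $\OO_{n,m}$ consists of the $n\times m$ matrices with orthonormal columns, and $\OO_n:=\OO_{n,n}$. For $\X\in\OO_{n,m}$, the matrix $\X_\perp$ is an orthonormal basis of the complement. Recall that $\op{\X\X^\top-\Y\Y^\top}=\op{\X_\perp^\top\Y}$ for $\X,\Y\in\OO_{n,m}$. For a random matrix, $\psitwo{\X}$ is the infimum of all $a>0$ with $\EE\exp(\op{\X}^2/a^2)\le2$. This is a norm, and it is at most $2b$ if $\op{\X}\le b$. The letter $C$ denotes an absolute constant that may vary, and $a\lesssim b$ means $a\le Cb$. Empty matrices have norm zero.

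\section{Preliminaries for Weighted AJIVE}

\subsection{The Model}

In \eqref{eq:model} we assume $1\le r<n$, $\U\in\OO_{n,r}$, $\U_k\in\OO_{n,r_k}$ and $\U^\top\U_k=0$. The matrices $\E_k$ have i.i.d.\ $N(0,\sigma_k^2)$ entries with $\sigma_k>0$, and are independent of each other and of the signals. Put
\[
\A_k^*:=\U\V_k^\top+\U_k\W_k^\top,\qquad \bar r_k:=r+r_k,\qquad
\bar\U_k:=[\U\ \ \U_k],\qquad \bP_k:=\bar\U_k\bar\U_k^\top .
\]

\subsection{The Estimator}

Fix nonnegative weights $\w=(w_1,\dots,w_K)$ with sum one. The estimator has two stages.
\begin{enumerate}
\item For each $k$, let $\tilde\bP_k$ project onto the top $\bar r_k$ left singular vectors of $\A_k$.
\item Let $\hat\U\in\OO_{n,r}$ consist of the top $r$ eigenvectors of $\sum_kw_k\tilde\bP_k$.
\end{enumerate}

\section{Error Bounds for Weighted AJIVE}

\subsection{Setup and Parameters}\label{sec:setup}

For deterministic loadings, let $\lambda_{k,\min}:=\lambda_{\bar r_k}(\A_k^*)$, assumed positive, and $\snr_k:=\lambda_{k,\min}/\sigma_k$. The single-view error level and the loading cosine are
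\[
\varepsilon_k:=\frac{\sqrt n}{\snr_k}+\frac{\sqrt{nd_k}}{\snr_k^2},\qquad
\delta_k:=\op{(\V_k^\top\V_k)^{-1/2}\V_k^\top\W_k(\W_k^\top\W_k)^{-1/2}}.
\]
The individual subspaces enter through the gap $\theta$ and the symmetric matrix $\bLa$ defined by
\[
\theta:=1-\Bop{\sum_kw_k\U_k\U_k^\top},\qquad
\I-\sum_kw_k\bP_k=\U_\perp\bLa\U_\perp^\top .
\]
The eigenvalues of $\bLa$ lie in $[\theta,1]$. When $\theta>0$, set $\M_k:=\bar\U_{k\perp}^\top\U_\perp\bLa^{-2}\U_\perp^\top\bar\U_{k\perp}$ and
\[
q_k:=\frac{\tr(\M_k)+\bar r_k\op{\M_k}}{n},\qquad
J(\w):=\sum_kw_k^2\big(q_k\varepsilon_k^2+\theta^{-2}\varepsilon_k^4\big).
\]
For random loadings we use the assumption of \citet{lilyu}.

\begin{assumption}\label{ass:random}
Given $\calH:=\sigma(\U,\{\U_j,\W_j\}_{j=1}^K)$, the matrices $\V_k$ are independent and each has the same law as its negative. There are numbers $\lambda_{k,\min}>0$ and $p_k$ with $\PP\{\lambda_{\bar r_k}(\A_k^*)<\lambda_{k,\min}\}\le p_k$.
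\end{assumption}

Under this assumption, $\snr_k$ and $\varepsilon_k$ are computed from these numbers $\lambda_{k,\min}$. If $\theta$ is random, the bounds below are asserted on the event that the condition on $\theta$ holds. Throughout, $c_0>0$ is a sufficiently small and $C_0$ a sufficiently large absolute constant.

\subsection{Equal Weights: Deterministic and Random Loadings}

Let $\varepsilon:=\max_k\varepsilon_k$, $\bar r:=\max_k\bar r_k$ and $r_{\rm avg}:=K^{-1}\sum_kr_k$. Both results for AJIVE assume
\begin{equation}\label{eq:cond-equal}
w_k=1/K\ \text{ for all }k,\qquad \varepsilon\le c_0,\qquad
\theta\ge C_0\Big(\varepsilon^2+\varepsilon\sqrt{\frac{\log n}{K}}\Big).
\end{equation}

\begin{theorem}\label{thm:eq-det}
For deterministic loadings, under \eqref{eq:cond-equal}, with probability at least $1-4Ke^{-n}-2n^{-10}$,
\[
\op{\hat\U\hat\U^\top-\U\U^\top}\lesssim
\varepsilon\sqrt{\frac{\bar r\log n}{K}\Big(1+\frac{r_{\rm avg}}{n\theta}\Big)}
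+\frac{\varepsilon^2}{\theta}\Big(\sqrt{\frac{\log n}{K}}+\frac1K\sum_k\delta_k\Big).
\]
\end{theorem}

\begin{theorem}\label{thm:eq-rand}
Under Assumption~\ref{ass:random} and \eqref{eq:cond-equal}, the bound of Theorem~\ref{thm:eq-det} holds without the term $K^{-1}\sum_k\delta_k$, with probability at least $1-4Ke^{-n}-\sum_kp_k-2n^{-10}$.
\end{theorem}

\subsection{General Weights}

For arbitrary weights, the condition on the gap becomes
\begin{equation}\label{eq:gap}
\theta\ge C_0\max\Big\{\sum_kw_k\varepsilon_k^2,\ \Big(\log n\sum_kw_k^2\varepsilon_k^2\Big)^{1/2}\Big\}.
\end{equation}

\begin{theorem}\label{thm:det}
For deterministic loadings, if $\max_k\varepsilon_k\le c_0$ and \eqref{eq:gap} holds, then with probability at least $1-4Ke^{-n}-2n^{-10}$,
\[
\op{\hat\U\hat\U^\top-\U\U^\top}\lesssim\sqrt{J(\w)\log n}+\theta^{-1}\sum_kw_k\delta_k\varepsilon_k^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:rand}
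Under Assumption~\ref{ass:random}, if $\max_k\varepsilon_k\le c_0$ and \eqref{eq:gap} holds, then with probability at least $1-4Ke^{-n}-\sum_kp_k-2n^{-10}$,
\[
\op{\hat\U\hat\U^\top-\U\U^\top}\lesssim\sqrt{J(\w)\log n}.
\]
\end{theorem}

\paragraph{Connection with \citet{lilyu}.}
Each of these theorems implies theirs of the same number. Their SNR condition implies ours because $\kappa_k\ge1$. The term $\sqrt{J(\w)\log n}$ is at most the sum of their two fluctuation terms. Lastly, $\delta_k\le\delta_k(1-\delta_k^2)^{-1}\wedge1$ and $e^{-n}\le e^{-(n\wedge d_k)}$. Their Theorem~5 retains the exact bias on one particular truncation event. Our Theorem~\ref{thm:main} allows a class of events, and Appendix~\ref{sec:deferred} checks that theirs belongs to it.

\newpage
\appendix

\section{Summary}

Appendix~\ref{sec:proofs} states the general Theorem~\ref{thm:main} and the single-view Lemma~\ref{lem:view}, deduces Theorems~\ref{thm:eq-det}--\ref{thm:rand} from them, and then proves Theorem~\ref{thm:main}. Appendix~\ref{sec:view} proves Lemma~\ref{lem:view}. Three general-purpose lemmas are proved in Appendix~\ref{sec:technical}, which depends on nothing else in the paper. Appendix~\ref{sec:deferred} serves only to recover the exact wording of the original Theorem~5.

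\section{Proofs of Theorems}\label{sec:proofs}

Given events $\calE_1,\dots,\calE_K$, define the truncated errors and their joint--individual parts by
\[
\bDelta_k:=(\bP_k-\tilde\bP_k)\,1(\calE_k),\qquad
\R_k:=(\U^\top\bDelta_k\U_k)\,\U_k^\top\U_\perp\bLa^{-1}.
\]
Since $\bP_k$ and $\tilde\bP_k$ are orthogonal projectors, multiplying out $\bDelta_k^2$ gives
\begin{equation}\label{eq:square}
\bar\U_k^\top\bDelta_k\bar\U_k=\bar\U_k^\top\bDelta_k^2\bar\U_k,\qquad
\bar\U_{k\perp}^\top\bDelta_k\bar\U_{k\perp}=-\bar\U_{k\perp}^\top\bDelta_k^2\bar\U_{k\perp}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\U,\U_1,\dots,\U_K$ be fixed. Suppose that the $\bDelta_k$ are independent and that, for each $k$,
\begin{enumerate}
\item[(i)] $\op{\bDelta_k}\le C_1\varepsilon_k$;
\item[(ii)] $\bO\bDelta_k\bO^\top$ has the law of $\bDelta_k$ for every $\bO\in\OO_n$ with $\bO\bar\U_k=\bar\U_k$.
\end{enumerate}
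If \eqref{eq:gap} holds, then with probability at least $1-\sum_k\PP(\calE_k^c)-2n^{-10}$,
\[
\op{\hat\U\hat\U^\top-\U\U^\top}\le C\sqrt{J(\w)\log n}+4\Bop{\sum_kw_k\EE\R_k}.
\]
Here $C$ and $C_0$ depend only on $C_1$.
\end{theorem}

We apply the theorem to the following events. Let $\bPi_k$ project onto the row space of $\A_k^*$, and fix an absolute constant $C_*\ge9$. Let $\calE_k$ be the event that $\lambda_{\bar r_k}(\A_k^*)\ge\lambda_{k,\min}$ and
\begin{equation}\label{eq:event}
\op{\E_k\bPi_k}\le C_*\sqrt n\,\sigma_k,\qquad
\op{\E_k\E_k^\top-d_k\sigma_k^2\I}\le C_*(\sqrt{nd_k}+n)\sigma_k^2 .
\end{equation}
By \citet[Theorem~II.13]{ds}, a $p\times q$ standard Gaussian matrix $\G$ satisfies, with probability at least $1-2e^{-t^2/2}$,
\begin{equation}\label{eq:gauss}
\big|\op{\G\x}-\sqrt p\,\big|\le\sqrt q+t\qquad\text{for all unit }\x\in\RR^q .
\end{equation}
Take $t=\sqrt{2n}$ and apply this to $\E_k/\sigma_k$ restricted to the range of $\bPi_k$, and to $\E_k^\top/\sigma_k$. It follows that \eqref{eq:event} fails with probability at most $4e^{-n}$.

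Call a matrix $\bS$ \emph{admissible} for view $k$ if it has the same row and column spaces as $\A_k^*$ and $\lambda_{\bar r_k}(\bS)\ge\lambda_{k,\min}/2$. Let $\bP(\bS)$ project onto the top $\bar r_k$ left singular vectors of $\bS+\E_k$.

\begin{lemma}[One view]\label{lem:view}
If $\varepsilon_k\le c_0$, the following hold on $\calE_k$ for all admissible $\bS$ and $\bS'$.
\begin{enumerate}
\item[(a)] The projector $\bP(\bS)$ is uniquely determined, and $\op{\bP(\bS)-\bP_k}\lesssim\varepsilon_k$.
\item[(b)] If $\op{(\bS'-\bS)^\top\x}\le\tau\min\{\op{\bS^\top\x},\op{\bS'^\top\x}\}$ for all $\x\in\RR^n$, then $\op{\bP(\bS)-\bP(\bS')}\lesssim\tau\varepsilon_k$.
\end{enumerate}
\end{lemma}

These events satisfy the hypotheses of Theorem~\ref{thm:main} for deterministic loadings and, given $\calH$, for random loadings. Independence holds because $\bDelta_k$ is a function of $(\V_k,\E_k)$. Lemma~\ref{lem:view}(a) with $\bS=\A_k^*$ gives (i). For (ii), the substitution $\E_k\mapsto\bO\E_k$ preserves the law of the noise and the event $\calE_k$. It turns $\A_k$ into $\bO\A_k$, and hence $\bDelta_k$ into $\bO\bDelta_k\bO^\top$.

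To prove Theorems~\ref{thm:det} and~\ref{thm:rand}, it therefore remains to estimate $\EE\,\U^\top\bDelta_k\U_k$. In both cases we use the reflection $\bOm:=\I-2\U\U^\top$. It commutes with $\bP_k$ and satisfies $\bOm\U=-\U$ and $\bOm\U_k=\U_k$.

\subsection{Reduction to equal weights}

Let $w_k=1/K$. The average of the projectors $\bar\U_{k\perp}\bar\U_{k\perp}^\top$ is $\U_\perp\bLa\U_\perp^\top$, and $\mu^{-1}\le1+(1-\mu)/\theta$ for $\mu\in[\theta,1]$. Hence
\[
\frac1K\sum_k\tr(\M_k)=\tr(\bLa^{-1})\le n+\frac{\tr(\I-\bLa)}{\theta}=n+\frac{r_{\rm avg}}{\theta}.
\]
As $q_k\le2\bar r\,\tr(\M_k)/n$, we obtain
\[
J(\w)\le\frac{2\bar r\varepsilon^2}{K}\Big(1+\frac{r_{\rm avg}}{n\theta}\Big)+\frac{\varepsilon^4}{K\theta^2}.
\]
Since \eqref{eq:cond-equal} implies \eqref{eq:gap}, Theorems~\ref{thm:eq-det} and~\ref{thm:eq-rand} follow from Theorems~\ref{thm:det} and~\ref{thm:rand}.\qed

\subsection{Proof of Theorem~\ref{thm:det}}

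Because $\op{\bLa^{-1}}\le\theta^{-1}$, it suffices to show
\begin{equation}\label{eq:bias}
\op{\EE\,\U^\top\bDelta_k\U_k}\lesssim\delta_k\varepsilon_k^2 .
\end{equation}
For $\delta_k>1/2$ this follows from \eqref{eq:square} and (i). Suppose $\delta_k\le1/2$. Let $\Q$ project onto the span of $\V_k$, and compare
\[
\bS:=\A_k^*\qquad\text{with}\qquad \bS':=\U\V_k^\top+\U_k\W_k^\top(\I-\Q).
\]

\emph{The two errors are close.} For $\x\in\RR^n$, put $\y:=\W_k\U_k^\top\x$. Then
\[
(\bS-\bS')^\top\x=\Q\y,\qquad (\I-\Q)\bS^\top\x=(\I-\Q)\bS'^\top\x=(\I-\Q)\y .
\]
The definition of $\delta_k$ gives $\op{\Q\y}\le\delta_k\op{\y}$, and so $\op{\Q\y}\le2\delta_k\op{(\I-\Q)\y}$. Thus the inequality assumed in Lemma~\ref{lem:view}(b) holds with $\tau=2\delta_k\le1$. In particular $\op{\bS^\top\x}\le2\op{\bS'^\top\x}$, so $\lambda_{\bar r_k}(\bS')\ge\lambda_{k,\min}/2$. The row and column spaces of $\bS'$ lie in those of $\bS$, so $\bS'$ is admissible. The matrix $\bDelta_k':=(\bP_k-\bP(\bS'))\,1(\calE_k)$ also satisfies \eqref{eq:square}. Both parts of Lemma~\ref{lem:view} now give
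\[
\op{\U^\top(\bDelta_k-\bDelta_k')\U_k}\le\op{\bDelta_k^2-(\bDelta_k')^2}
\le(\op{\bDelta_k}+\op{\bDelta_k'})\op{\bDelta_k-\bDelta_k'}\lesssim\delta_k\varepsilon_k^2 .
\]

\emph{The second error has no bias.} The reflection $\bOm':=\I-2\Q$ commutes with $\bPi_k$, and $\bOm\bS'\bOm'=\bS'$. The substitution $\E_k\mapsto\bOm\E_k\bOm'$ therefore preserves the law of the noise and the event $\calE_k$, and turns $\bS'+\E_k$ into $\bOm(\bS'+\E_k)\bOm'$. It sends $\bDelta_k'$ to $\bOm\bDelta_k'\bOm$, which reverses the sign of $\U^\top\bDelta_k'\U_k$. Hence $\EE\,\U^\top\bDelta_k'\U_k=0$, and \eqref{eq:bias} follows.\qed

\subsection{Proof of Theorem~\ref{thm:rand}}

Condition on $\calH$. The substitution $(\V_k,\E_k)\mapsto(-\V_k,\bOm\E_k)$ preserves the joint law. It turns $\A_k^*$ into $\bOm\A_k^*$ and $\A_k$ into $\bOm\A_k$. It therefore preserves $\calE_k$ and reverses the sign of $\U^\top\bDelta_k\U_k$, so $\EE(\R_k\mid\calH)=0$. Apply Theorem~\ref{thm:main} conditionally and average over $\calH$, using $\PP(\calE_k^c)\le p_k+4e^{-n}$.\qed

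\subsection{Proof of Theorem~\ref{thm:main}}

\emph{One view.} By (ii), the law of the block $\bar\U_k^\top\bDelta_k\bar\U_{k\perp}$ is invariant under right multiplication by $\OO_{n-\bar r_k}$. In particular, this block has mean zero. So $\EE\bDelta_k$ is block diagonal, and \eqref{eq:square} with (i) gives $\op{\EE\bDelta_k}\lesssim\varepsilon_k^2$.

Put $\X_k:=\U^\top\bDelta_k\bar\U_{k\perp}$. Inserting $\I=\U\U^\top+\U_k\U_k^\top+\bar\U_{k\perp}\bar\U_{k\perp}^\top$ after $\bDelta_k$ yields
\begin{equation}\label{eq:split}
\U^\top\bDelta_k\U_\perp\bLa^{-1}=\R_k+\X_k\bar\U_{k\perp}^\top\U_\perp\bLa^{-1}.
\end{equation}
By \eqref{eq:square}, $\op{\R_k}\lesssim\varepsilon_k^2/\theta$. The last term has mean zero and the same operator norm as $\X_k\M_k^{1/2}$. Let $a_k$ be its $\psi_2$ norm. Lemma~\ref{lem:sphere} and the bound (i) give, respectively,
\[
(n-\bar r_k)\,a_k^2\lesssim\varepsilon_k^2\big(\tr(\M_k)+r\op{\M_k}\big),\qquad
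\bar r_k\,a_k^2\lesssim\varepsilon_k^2\,\bar r_k\op{\M_k}.
\]
Adding them gives $a_k^2\lesssim q_k\varepsilon_k^2$. Thus the matrix \eqref{eq:split} has mean $\EE\R_k$ and squared $\psi_2$ norm at most $C(q_k\varepsilon_k^2+\theta^{-2}\varepsilon_k^4)$.

\emph{Summing over views.} Let $\bDelta:=\sum_kw_k\bDelta_k$. By two applications of Lemma~\ref{lem:sum}, with probability at least $1-2n^{-10}$,
\begin{align}
\op{\bDelta}&\le C\sum_kw_k\varepsilon_k^2+C\Big(\log n\sum_kw_k^2\varepsilon_k^2\Big)^{1/2}\le\frac\theta4,\label{eq:small}\\
\op{\U^\top\bDelta\U_\perp\bLa^{-1}}&\le\Bop{\sum_kw_k\EE\R_k}+C\sqrt{J(\w)\log n}.\label{eq:cross}
\end{align}
The last step in \eqref{eq:small} uses \eqref{eq:gap}.

\emph{The second spectral step.} Suppose also that every $\calE_k$ occurs. Then
\[
\B:=\I-\sum_kw_k\tilde\bP_k=\B'+\bDelta,\qquad\text{where }\B':=\U_\perp\bLa\U_\perp^\top .
\]
We have $\B\hat\U=\hat\U\D$, where $\D$ holds the $r$ smallest eigenvalues of $\B$. Those of $\B'$ are zero, so $\op{\D}\le\theta/4$ by Weyl's inequality. Apply Lemma~\ref{lem:sin} with $\Z=\hat\U$, $\Z'=\U_\perp$ and $\D'=\bLa$, and then insert $\I=\U\U^\top+\U_\perp\U_\perp^\top$ before $\bDelta$:
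\[
\op{\hat\U^\top\U_\perp}\le2\op{\hat\U^\top\bDelta\U_\perp\bLa^{-1}}
\le2\op{\U^\top\bDelta\U_\perp\bLa^{-1}}+\tfrac12\op{\hat\U^\top\U_\perp}.
\]
Hence $\op{\hat\U\hat\U^\top-\U\U^\top}\le4\op{\U^\top\bDelta\U_\perp\bLa^{-1}}$, and \eqref{eq:cross} completes the proof.\qed

\section{Proof of Lemma~\ref{lem:view}}\label{sec:view}

Rescale the view so that $\lambda_{k,\min}=2$. This changes neither the projectors nor $\varepsilon_k$. Now $\sqrt n\,\sigma_k\le2\varepsilon_k$ and $\sqrt{nd_k}\,\sigma_k^2\le4\varepsilon_k$. By \eqref{eq:event}, the matrices
\[
\F:=\E_k\bPi_k,\qquad \N:=\E_k\E_k^\top-d_k\sigma_k^2\I-\F\F^\top
\]
have norms at most $\eta:=C\varepsilon_k$, and $\eta\le1/8$ if $c_0$ is small. An admissible $\bS$ satisfies $\bS=\bS\bPi_k$ and $\lambda_{\bar r_k}(\bS)\ge1$. With $\Y:=\bS+\F$, we have
\[
\B:=(\bS+\E_k)(\bS+\E_k)^\top-d_k\sigma_k^2\I=\Y\Y^\top+\N .
\]

\emph{Part (a).} The matrix $\Y=\Y\bPi_k$ has rank $\bar r_k$, and $\lambda_{\bar r_k}(\Y)\ge7/8$. By Weyl's inequality, the top $\bar r_k$ eigenvalues of $\B$ exceed $1/2$ and the others lie in $[-\eta,\eta]$. This proves uniqueness. Let $\Z$ be an orthonormal eigenbasis for the small eigenvalues. The rows of $\Z^\top\Y$ lie in the row space of $\Y$, so
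\[
\tfrac78\op{\Z^\top\Y}\le\op{\Z^\top\Y\Y^\top}=\op{\Z^\top(\B-\N)}\le2\eta .
\]
Consequently
\begin{equation}\label{eq:left}
\op{\Z^\top\Y}\le3\eta,\qquad\op{\Z^\top\bS}\le4\eta .
\end{equation}
Since $\bP_k=\bS\bS^+$ and $\op{\bS^+}\le1$, we get $\op{\bP(\bS)-\bP_k}=\op{\Z^\top\bP_k}\le4\eta$.

\emph{Part (b).} Define $\Y'$ and $\B'$ from $\bS'$, with the same $\F$ and $\N$. Let $\Z'$ be an orthonormal eigenbasis for the $\bar r_k$ \emph{large} eigenvalues of $\B'$. Write $\B'\Z'=\Z'\D'$ and $\G:=\Z'\D'^{-1}$. Then $\op{\G}=\op{\D'^{-1}}\le2$ and $\G^\top\Y'\Y'^\top\G=\D'^{-1}-\G^\top\N\G$. Therefore
\begin{equation}\label{eq:right}
\op{\Y'^\top\G}\le2,\qquad\op{\bS'^\top\G}\le3 .
\end{equation}
Now $\B'-\B=(\bS'-\bS)\Y'^\top+\Y(\bS'-\bS)^\top$. Lemma~\ref{lem:sin}, the hypothesis on $\bS'-\bS$, and \eqref{eq:left}--\eqref{eq:right} give
\begin{align*}
\op{\bP(\bS)-\bP(\bS')}=\op{\Z^\top\Z'}
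&\le2\op{\Z^\top(\B'-\B)\G}\\
&\le2\tau\big(\op{\Z^\top\bS}\,\op{\Y'^\top\G}+\op{\Z^\top\Y}\,\op{\bS'^\top\G}\big)\le34\tau\eta .
\end{align*}
This proves (b).\qed

\section{Technical Lemmas}\label{sec:technical}

\begin{lemma}[A $\sin\Theta$ bound]\label{lem:sin}
Let $\B,\B'$ be symmetric, and let $\Z,\Z'$ have orthonormal columns with $\B\Z=\Z\D$ and $\B'\Z'=\Z'\D'$. If $\D'$ is invertible and $\op{\D}\op{\D'^{-1}}\le1/2$, then
\[
\op{\Z^\top\Z'}\le2\op{\Z^\top(\B'-\B)\Z'\D'^{-1}}.
\]
\end{lemma}

\begin{proof}
Take norms in $\Z^\top\Z'=\Z^\top(\B'-\B)\Z'\D'^{-1}+\D^\top(\Z^\top\Z')\D'^{-1}$.
\end{proof}

\begin{lemma}[Invariant matrices]\label{lem:sphere}
Let $\X$ be a random $r\times m$ matrix with $\op{\X}\le1$, whose law is invariant under right multiplication by $\OO_m$. For every positive semidefinite $\M\in\RR^{m\times m}$,
\[
m\,\psitwo{\X\M^{1/2}}^2\le48\big(\tr(\M)+r\op{\M}\big).
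\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$ and $\op{\M}=1$. Let $\bg\sim N(0,\I_m)$ and $\bu:=\bg/\op{\bg}$, so that $\EE(\bg^\top\M\bg\mid\bu)=m\,\bu^\top\M\bu$. For a unit $\x\in\RR^r$, the vector $\X^\top\x$ is distributed as $\bu$ times a random scalar in $[0,1]$. By Jensen's inequality,
\[
\EE\exp\big(m\op{\M^{1/2}\X^\top\x}^2/4\big)\le\EE\exp(\bg^\top\M\bg/4)=\det(\I-\M/2)^{-1/2}\le e^{\tr(\M)/2}.
\]
The unit sphere of $\RR^r$ has a $1/2$-net of at most $5^r$ points, and $\op{\X\M^{1/2}}$ is at most twice the maximum of $\op{\M^{1/2}\X^\top\x}$ over this net. Hence
\[
\EE\exp\big(m\op{\X\M^{1/2}}^2/16\big)\le5^re^{\tr(\M)/2}\le2^p,\qquad p:=3(\tr(\M)+r).
\]
Concavity of $s\mapsto s^{1/p}$ now gives $\psitwo{\X\M^{1/2}}^2\le16p/m$.
\end{proof}

\begin{lemma}[Independent sums]\label{lem:sum}
Let $\X_1,\dots,\X_K$ be independent random matrices of the same size, with at most $n$ rows and columns, where $n\ge2$. With probability at least $1-n^{-10}$,
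\[
\Bop{\sum_k(\X_k-\EE\X_k)}\lesssim\Big(\log n\sum_k\psitwo{\X_k}^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $a_k:=\psitwo{\X_k}$. Let $\Y_k$ be the symmetric matrix with zero diagonal blocks and off-diagonal blocks $\X_k-\EE\X_k$ and its transpose. Then $\EE\Y_k=0$ and $\psitwo{\Y_k}\le2a_k$, and the norm to be bounded is the largest eigenvalue of $\sum_k\Y_k$. Since $e^z-z\le2\cosh z-1\le\cosh2z$ for real $z$,
\[
\EE e^{t\Y_k}\preceq\EE\cosh(2t\op{\Y_k})\,\I\preceq e^{Ct^2a_k^2}\,\I .
\]
The second step is the usual moment generating function bound for the sub-Gaussian variable $\op{\Y_k}$ multiplied by an independent random sign. The matrix Laplace transform bound \citep[Theorem~3.6]{tropp} states that, for independent symmetric $\Y_k$ and $t>0$,
\[
\PP\Big\{\lambda_{\max}\Big(\sum_k\Y_k\Big)\ge s\Big\}\le e^{-ts}\,\tr\exp\Big(\sum_k\log\EE e^{t\Y_k}\Big).
\]
The right side is at most $2n\exp(-ts+Ct^2\sum_ka_k^2)$. Optimize over $t$ and take $s$ to be a large multiple of $(\log n\sum_ka_k^2)^{1/2}$.
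\end{proof}

\section{Deferred Details: The Original Truncation Event}\label{sec:deferred}

Theorem~5 of \citet{lilyu} takes expectations given the signals, so we treat them as fixed. Rescale so that $\sigma_k=1$. Let $\bar\R_k$ be an orthonormal basis of the row space of $\A_k^*$, and put $\G:=\bar\U_k^\top\E_k$, $\bH:=\bar\U_{k\perp}^\top\E_k$ and $m:=n\wedge d_k\ge\bar r_k$. For a large absolute constant $C_2$, their event $\calE_k^\circ$ is
\begin{gather*}
\op{\G\bar\R_k}\le C_2\sqrt m,\qquad \op{\bH\bar\R_k}\le C_2\sqrt n,\qquad \op{\G\bH^\top}\le C_2\sqrt{nd_k},\\
\op{\G\G^\top-d_k\I}\le C_2\sqrt{md_k},\qquad \op{\bH\bH^\top-d_k\I}\le C_2(\sqrt{nd_k}+n).
\end{gather*}
These are blockwise bounds on the two matrices in \eqref{eq:event}, and they imply \eqref{eq:event} with $C_*=2C_2$. So Lemma~\ref{lem:view}(a) gives hypothesis (i). The substitution $\E_k\mapsto\bO\E_k$ fixes $\G$ and multiplies $\bH$ on the left by an orthogonal matrix. It thus preserves $\calE_k^\circ$, which gives (ii). Independence holds because $\calE_k^\circ$ depends only on $\E_k$.

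For the probability, apply \eqref{eq:gauss} with $t=\sqrt{2m}$ to $\G\bar\R_k$, $\bH\bar\R_k$, $\G^\top$, $\bH^\top$ and, given $\G$, to the restriction of $\bH$ to the row space of $\G$. The third and fifth applications give $\op{\G\bH^\top}\le4\sqrt{d_k}\cdot4\sqrt n$, and the first four give the other bounds. Hence $\calE_k^\circ$ fails with probability at most $10e^{-m}$ when $C_2\ge16$.

Finally, $\U^\top\bP_k=\U^\top$ and $\bP_k\U_\perp=\U_k\U_k^\top\U_\perp$. With these events we therefore have
\[
\R_k=\U^\top\bP_k(\bP_k-\tilde\bP_k)\bP_k\U_\perp\bLa^{-1}\,1(\calE_k^\circ),
\]
which is the truncated matrix in their bias term. Theorem~\ref{thm:main} applied to the events $\calE_k^\circ$ thus gives their Theorem~5.

\end{document}
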